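\documentclass[a4paper,11pt]{article}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{de}[theo]{Definition}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\cv}{\overline{cv}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}

\title{A short proof of the Furstenberg--Kifer theorem\\ for random automorphisms of free groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Horbez's theorem on the growth of conjugacy classes under random products of outer automorphisms of $F_N$, including the sharp bound $\frac{3N-2}{4}$ on the number of positive Lyapunov exponents. Neither horofunctions nor the Rips machine are used. The filtration comes from Furstenberg's cocycle argument, applied to a space of trees. The bound comes from adding twice an Euler characteristic to a first Betti number.
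\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section*{Introduction}

A product of independent random matrices stretches each fixed vector at a deterministic exponential rate, which can be read off from a deterministic flag of subspaces. This is due to Furstenberg and Kifer \cite{FK83} and to Hennion \cite{Hen84}. The main result of Horbez's paper \cite{Hor14} is the counterpart of this theorem for $\Out(F_N)$, with conjugacy classes in place of vectors. Our purpose is to prove it in a simpler way.

Fix a basis of $F_N$, where $N\ge2$, and write $\|g\|$ for the cyclically reduced length of $g\in F_N$. Let $\mu$ be a probability measure on $\Out(F_N)$, and let $\Gamma$ be the subgroup generated by its support. Let $\Phi_n=\phi_n\cdots\phi_1$, where the $\phi_i$ are independent with law $\mu$. By a \emph{filtration} of $F_N$ we mean a finite rooted tree of subgroups, with root $F_N$, in which every node contains its children.

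\begin{theo}[Horbez \cite{Hor14}]\label{main}
Assume that $\mu$ has finite first moment for the symmetrized Lipschitz metric on outer space. Then there are a deterministic filtration of $F_N$ and deterministic numbers $\lambda_H\ge0$, indexed by its nodes, with the following properties.
\begin{enumerate}
\item If $H'$ is a child of $H$, then $\lambda_{H'}\le\lambda_H$.
\item If $g\ne1$ is conjugate into a node $H$, but into none of its children, then almost surely
$$\lim_{n\to+\infty}\frac1n\log\|\Phi_n(g)\|=\lambda_H.$$
\item The conjugacy class of every node has finite $\Gamma$-orbit. If $\lambda_H=0$, then $H$ is a leaf. If $\lambda_H>0$, its children represent the conjugacy classes of nontrivial point stabilizers of a very small $H$-tree with dense orbits.
\item At most $\frac{3N-2}{4}$ nodes $H$ satisfy $\lambda_H>0$.
\end{enumerate}
\end{theo}

The last bound is sharp already for a single automorphism, in which case it is due to Levitt and Lustig, see \cite{Lev09}.

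The only earlier proof of Theorem \ref{main} that we know of is the original one. It identifies the horoboundary of outer space and its Busemann points, applies the ergodic theorem of Karlsson and Ledrappier \cite{KL06}, and runs an induction through first return measures. For the bound, it follows Levitt \cite{Lev09}. Rips theory separates trees of surface type from the others, a second study of stationary measures shows that boundary curves do not grow, and the surfaces of small complexity are then examined one by one. The description of the horoboundary is a theorem of independent interest, which we neither use nor reprove.

We obtain the first three assertions from the theorems of Kingman and Birkhoff, applied to a norm cocycle on translation length functions. For the fourth, we attach to a family $\A$ of subgroups the number
$$c(\A)=2\sum_{[A]}(\rk A-1)+\rk\big(\text{span of $\A$ in }H_1(F_N;\Z)\big),$$
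where the sum is over conjugacy classes in $\A$. It equals $3N-2$ at the root, and we show that it drops by at least $4$ whenever a node with positive exponent is replaced by its children. This is automatic unless the sum drops by exactly $1$. In that single case, Whitehead's lemma shows that the tree can be oriented, and signed length accounts for a drop of $2$ in homology. There is no need to keep track of boundary curves.

Several ideas are borrowed. The induction over point stabilizers of a random tree, and the use of a maximum principle to show that they have finite orbits, are Horbez's. The cocycle argument goes back to \cite{Fur63,FK83}, and also underlies \cite{KL06}. Correcting a count of ranks by a homological term is an idea of \cite{Lev09}, where the term is the rank of the span of the periodic classes. Lemma \ref{brooks} is an easy instance of the extension of quasimorphisms of Hull and Osin \cite{HO13}, proved with Brooks' counting functions \cite{Bro81}. Lemma \ref{lines} is a form of the known fact that generic orbits of systems of isometries have at most two ends, see \cite{Gab96}. The complex in Section \ref{sec-one} is a band complex in the sense of Rips, built in the manner of Guirardel's core \cite{Gui05}, which Touikan \cite{Tou15} used to study relative one-endedness. As far as we know, the count by $c(\A)$ and the use of Whitehead's lemma in place of the Rips machine are new in this setting.

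Section \ref{sec-back} collects the classical results that we quote. The filtration is constructed in Section \ref{sec-filt}, and its size is bounded in Section \ref{sec-count}.

\section{Background on free groups and trees}\label{sec-back}

\subsection{Trees and point stabilizers}

Let $H$ be a free group of finite rank at least $2$. An \emph{$H$-tree} is an $\R$-tree $T$ with an isometric action of $H$. We write $\|g\|_T$ for the translation length of $g$, and $H_x$ for the stabilizer of a point $x$. The \emph{directions} at $x$ are the components of $T\smallsetminus\{x\}$. Let $\cv(H)\subseteq\R^H$ be the set of nonzero limits of length functions of free simplicial $H$-trees. This cone is projectively compact, and each of its points is the length function of a unique minimal $H$-tree, which is very small \cite{CM87,CL95}. If this tree has dense orbits, then its arc stabilizers are trivial \cite[Lemma 4.2]{LL03}.

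\begin{theo}[Gaboriau--Levitt {\cite[Theorem III.2]{GL95}}]\label{GL}
Let $T$ be an $H$-tree with trivial arc stabilizers and no global fixed point. The nontrivial point stabilizers form finitely many conjugacy classes $[A_1],\dots,[A_m]$, and $\sum_i(2\rk A_i-1)\le2\rk H-2$.
\end{theo}

In particular $\rk A_i<\rk H$, and the integer
$$\delta(H,T):=(\rk H-1)-\sum_{i=1}^m(\rk A_i-1)$$
is at least $1$. If instead $H$ is infinite cyclic or fixes a point, arc stabilizers being still trivial, the same formula gives $\delta(H,T)=0$.

A \emph{malnormal family} is a set of nontrivial finitely generated subgroups which is a finite union of conjugacy classes, whose members are self-normalizing, and in which distinct members intersect trivially. In Theorem \ref{GL}, a nontrivial elliptic element has only one fixed point, so the nontrivial point stabilizers form a malnormal family. They are the maximal subgroups made of elliptic elements, and $H_x$ acts freely on the directions at $x$.

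For a finite set $S\subseteq H$, let $|T|_S$ be the largest translation length of a word of length at most $2$ in $S$. The following is standard.

\begin{lemma}\label{helly}
Some point of $T$ is moved a distance at most $|T|_S$ by every $s\in S$.
\end{lemma}

\begin{proof}
The points that $s$ moves by at most $|T|_S$ form a subtree containing the axis or fixed set of $s$. If these axes or fixed sets for $s$ and $s'$ are at distance $D>0$, then $\|ss'\|_T=\|s\|_T+\|s'\|_T+2D$, so the midpoint of the bridge between them lies in both subtrees. Thus the subtrees meet pairwise, and therefore have a common point.
\end{proof}

\subsection{Whitehead graphs and small surfaces}

A finite set $W\subseteq H\smallsetminus\{1\}$ is \emph{separable} if $H=B_1*B_2$, with both factors nontrivial, and every element of $W$ is conjugate into a factor. Let $v$ be a vertex of the Cayley tree of a basis of $H$. The vertices of the \emph{Whitehead graph} of $W$ at $v$ are the edges incident to $v$. Two of them are joined if both lie on the axis of some conjugate of an element of $W$.

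\begin{theo}[Whitehead, see Stallings \cite{Sta99}]\label{whitehead}
If $W$ is not separable, then $H$ has a basis for which the Whitehead graph of $W$ is connected and has no cut vertex.
\end{theo}

We also need the classification of measured foliations in Euler characteristic $-1$. Singularities have at least two prongs, except that one prong is allowed at a puncture.

\begin{theo}[see \cite{FLP79,Sch82,CV91}]\label{small}
Let $\Sigma$ be a connected surface without boundary, with at least one puncture and with $\chi(\Sigma)=-1$. Let $\mathcal F$ be a measured foliation on $\Sigma$ with no closed regular leaf. Then $\Sigma$ is a once-punctured torus and $\mathcal F$ is Whitehead equivalent to a linear foliation. In particular, $\mathcal F$ is transversely orientable outside finitely many compact leaf segments.
\end{theo}

The other three candidates for $\Sigma$ are the thrice-punctured sphere, the twice-punctured projective plane and the once-punctured Klein bottle. They carry no measured lamination with a noncompact leaf, see also \cite[Section 2.1]{EGPS21}.

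\subsection{Periodic subgroups and contracted trees}

A subgroup $H\subseteq F_N$ is \emph{periodic} if it is nontrivial, finitely generated and malnormal, and its conjugacy class $[H]$ has finite $\Gamma$-orbit. By malnormality, a class function on $H$ extends uniquely to a conjugation-invariant function on the union of the conjugates of $H$. Likewise, an outer automorphism sending $[H]$ to $[A]$ induces an isomorphism $H\to A$, well defined up to conjugation in $A$.

\begin{de}
Let $H$ be periodic. A tree $T\in\cv(H)$ is \emph{contracted} if there are $\psi_n\in\Gamma$ and $\epsilon_n\to0$ such that $\|g\|_T\le\epsilon_n\|\psi_n(g)\|$ for all $g\in H$ and all $n$.
\end{de}

\begin{lemma}\label{dense}
A contracted tree $T\in\cv(H)$ has dense orbits, hence trivial arc stabilizers. If $H$ has rank $2$, the action is not free.
\end{lemma}

\begin{proof}
We may assume that all $\psi_n$ send $[H]$ to the same class $[A]$. Pulling back a fixed basis of $A$ gives bases $S_n$ of $H$ with $|T|_{S_n}\to0$. Let $p_n$ be the point provided by Lemma \ref{helly}. By minimality, the translates of the arcs $[p_n,sp_n]$, $s\in S_n$, cover $T$. So every orbit is $2|T|_{S_n}$-dense, for every $n$.

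In rank $2$, the commutator of the basis $S_n$ has translation length at most $4|T|_{S_n}$. By Nielsen's theorem, these commutators are all conjugate up to inversion, so they are elliptic.
\end{proof}

\section{Existence of the filtration}\label{sec-filt}

\subsection{The top exponent of a periodic subgroup}

For $\phi\in\Out(F_N)$ and a periodic subgroup $H$, let
$$L(\phi):=\sup_{g\ne1}\left|\log\frac{\|\phi(g)\|}{\|g\|}\right|,\qquad
\kappa(\phi,H):=\log\sup_{g\in H\smallsetminus\{1\}}\frac{\|\phi(g)\|}{\|g\|}.$$
An equivariant $K$-Lipschitz map multiplies translation lengths by at most $K$. So the moment assumption gives $\int L\,d\mu<+\infty$, which is all we shall use. We have $|\kappa(\phi,H)|\le L(\phi)$ and $\kappa(\psi\phi,H)\le\kappa(\phi,H)+\kappa(\psi,\phi H)$.

Let $\mathcal O$ be the $\Gamma$-orbit of $[H]$, and let $A$ be uniform in $\mathcal O$ and independent of the walk. Then $(\Phi_{n-1}A,\phi_n)_{n\ge1}$ is a stationary Markov chain on $\mathcal O\times\operatorname{supp}\mu$. It is irreducible, because a semigroup of permutations of a finite set is a group. Hence it is ergodic, and Kingman's theorem gives a constant $\lambda_H$ such that
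\begin{equation}\label{kingman}
\tfrac1n\kappa(\Phi_n,A)\longrightarrow\lambda_H\quad\text{almost surely and in }L^1.
\end{equation}
Since $A=[H]$ with positive probability, $\frac1n\kappa(\Phi_n,H)\to\lambda_H$ almost surely. Thus for all $g\in H\smallsetminus\{1\}$, almost surely,
\begin{equation}\label{upper}
0\le\liminf\tfrac1n\log\|\Phi_n(g)\|\le\limsup\tfrac1n\log\|\Phi_n(g)\|\le\lambda_H.
\end{equation}
Clearly $\lambda_{H'}\le\lambda_H$ if $H'\subseteq H$ is periodic, and $\lambda_H=0$ if $H$ is cyclic.

\subsection{A random tree}

\begin{prop}\label{random}
Let $H$ be periodic, with $\lambda_H>0$. On an extension of the probability space, there is a random tree $T\in\cv(H)$ such that almost surely:
\begin{itemize}
\item[(i)] $T$ is contracted, and $\frac1n\log\|\Phi_n(g)\|\to\lambda_H$ for all $g\in H$ that are hyperbolic in $T$;
\item[(ii)] the nontrivial point stabilizers of $T$ are periodic.
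\end{itemize}
\end{prop}

\begin{proof}
\emph{The cocycle.} Choose a representative $A$ of each class in $\mathcal O$, taking $H$ for $[H]$, and a basis $S_A$ of $A$. The group $\Gamma$ acts on the right on the disjoint union of the cones $\cv(A)$, by $\|g\|_{T\phi}=\|\phi(g)\|_T$. For $T\in\cv(A)$, put $|T|:=|T|_{S_A}$ and $[T]:=T/|T|$. The space $P$ of trees with $|T|=1$ is compact and metrizable. Cyclic length in the basis $S_A$ is at most a constant times $\|\cdot\|$. So by Lemma \ref{helly} there is $C\ge1$ with
\begin{equation}\label{norm}
C^{-1}|T|\le\sup_{g\in A\smallsetminus\{1\}}\frac{\|g\|_T}{\|g\|}\le C|T|\qquad\text{for all }T\in\cv(A).
\end{equation}
The function $\sigma(\phi,T):=\log(|T\phi|/|T|)$ is continuous in $T$, and
$$\sigma(\psi\phi,T)=\sigma(\psi,T)+\sigma(\phi,T\psi),\qquad|\sigma(\phi,T)|\le L(\phi)+2\log C.$$

\emph{A stationary measure.} Let $A$ be uniform and independent of the walk, and let $B$ be the minimal $A$-invariant subtree of the Cayley tree of $F_N$. Let $\nu_k$ be the law of $[B\Phi_k]$. Then $\nu_{k+1}$ is the image of $\mu\otimes\nu_k$ under $(\phi,T)\mapsto[T\phi]$. Also $\Phi_n^{-1}A$ is uniform and independent of $\Phi_n$. The cocycle relation, \eqref{norm} and \eqref{kingman} therefore give
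$$\sum_{k<n}\int\sigma\,d\mu\,d\nu_k=\mathbb E\,\sigma(\Phi_n,B)=\mathbb E\,\kappa(\Phi_n,\Phi_n^{-1}A)+O(1)=n\lambda_H+o(n).$$
Let $\nu$ be a weak limit point of $\frac1n\sum_{k<n}\nu_k$. It is $\mu$-stationary and gives the same mass to each cone. Since $T\mapsto\int\sigma(\phi,T)\,d\mu(\phi)$ is continuous by dominated convergence, $\int\sigma\,d\mu\,d\nu=\lambda_H$.

\emph{Proof of (i).} Take $T_n$ of law $\nu$, independent of $\phi_1,\dots,\phi_n$, and put $T_{k-1}:=[T_k\phi_k]$ for $k=n,\dots,1$. As $\nu$ is stationary, these laws are consistent as $n$ varies. Kolmogorov's theorem thus provides trees $(T_n)_{n\ge0}$ such that the sequence $(\phi_n,T_n)_{n\ge1}$ is stationary, and
$$T_n\Phi_n=e^{s_n}T_0,\qquad\text{where }s_n:=\sum_{k=1}^n\sigma(\phi_k,T_k).$$
Let $A_n$ be the group acting on $T_n$. For every $n$, the class $A_0=\Phi_n^{-1}A_n$ is uniform and independent of $\phi_1,\dots,\phi_n$. So $A_0$ is independent of the whole walk.

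By Birkhoff's theorem, $s_n/n$ converges almost surely to a limit whose mean is $\lambda_H$. By \eqref{norm} we have $s_n\le\kappa(\Phi_n,A_0)+2\log C$, so this limit is at most $\lambda_H$. Hence it equals $\lambda_H$ almost surely. Using \eqref{norm} again,
$$e^{s_n}\|g\|_{T_0}=\|\Phi_n(g)\|_{T_n}\le C\|\Phi_n(g)\|\qquad\text{for all }g\in A_0.$$
So $T_0$ is contracted, and in view of \eqref{upper} its hyperbolic elements grow at rate $\lambda_H$.

\emph{Proof of (ii).} Let $\Theta(T_0)$ be the set of $F_N$-conjugacy classes of nontrivial point stabilizers of $T_0$. It is a function of $A_0$ and of the set of elliptic elements. These data are measurable, and almost surely take their values in a countable set, by Lemma \ref{dense} and Theorem \ref{GL}. So $\Theta(T_0)$ is a discrete random variable. As $\Theta(T_0)=\phi_1^{-1}\Theta(T_1)$, its law $\pi$ satisfies
$$\pi(\theta)=\sum_\phi\mu(\phi)\,\pi(\phi\theta).$$
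In a $\Gamma$-orbit of positive mass, the points of maximal mass form a finite set which the support of $\mu$ maps into itself. This set is thus $\Gamma$-invariant, and is the whole orbit. So $\Theta(T_0)$ almost surely has finite orbit. The stabilizers are malnormal in $A_0$, hence in $F_N$, so they are periodic.

Finally, let $T$ be $T_0$ conditioned on $A_0=H$. This does not change the law of the walk.
\end{proof}

\subsection{Construction of the filtration}

\begin{prop}\label{determ}
Let $H$ be periodic. For every $g\in H\smallsetminus\{1\}$, the sequence $\frac1n\log\|\Phi_n(g)\|$ converges almost surely to a constant $\lambda(g)$. If $\lambda_H=0$, then $\lambda(g)=0$. If $\lambda_H>0$, there is a deterministic contracted tree $T_H\in\cv(H)$, whose nontrivial point stabilizers are periodic, such that $\lambda(g)=\lambda_H$ whenever $g$ is hyperbolic in $T_H$.
\end{prop}

\begin{proof}
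We use induction on $\rk H$. If $\lambda_H=0$, and in particular in rank $1$, the result is \eqref{upper}. Otherwise let $T$ be given by Proposition \ref{random}. If $g$ is almost surely hyperbolic in $T$, then it almost surely grows at rate $\lambda_H$. If not, $g$ lies in a periodic subgroup of smaller rank, and the induction hypothesis applies. So $\lambda(g)$ exists in both cases.

Since $H$ is countable, there is an outcome for which (i) and (ii) hold and every $g\in H\smallsetminus\{1\}$ grows at rate $\lambda(g)$. Let $T_H$ be the corresponding value of $T$.
\end{proof}

\begin{proof}[Proof of assertions 1--3 of Theorem \ref{main}]
Start from the root $F_N$, which is periodic. A node $H$ with $\lambda_H=0$ is a leaf. If $\lambda_H>0$, we take as its children one representative of each conjugacy class of nontrivial point stabilizers of $T_H$. They are periodic, finite in number and of smaller rank, so the process stops. Assertions 1 and 3 hold by construction and Lemma \ref{dense}. When $\lambda_H>0$, a nontrivial element of $H$ that is not conjugate into a child is hyperbolic in $T_H$. So assertion 2 follows from Proposition \ref{determ}.
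\end{proof}

\section{Bounding the number of positive exponents}\label{sec-count}

\subsection{The count}

For a malnormal family $\A$ in $F_N$, let $\Lambda(\A)$ be the subgroup of $H_1(F_N;\Z)=\Z^N$ generated by the images of its members. We need two propositions, whose proofs occupy the remaining subsections. In both, $H$ is periodic and $T\in\cv(H)$ is contracted.

\begin{prop}\label{orient}
If $\delta(H,T)=1$, there is a homomorphism $\alpha:H\to\R$ with dense image such that $|\alpha(g)|\le\|g\|_T$ for all $g\in H$.
\end{prop}

\begin{prop}\label{descend}
Let $\A$ be a malnormal family of periodic subgroups, with $H\in\A$. Let $\alpha:H\to\R$ be a homomorphism such that $|\alpha(g)|\le\|g\|_T$ for all $g\in H$. Then some homomorphism $\Lambda(\A)\to\R$ induces $\alpha$ on $H$, and $0$ on every member of $\A$ not conjugate to $H$.
\end{prop}

\begin{proof}[Proof of assertion 4 of Theorem \ref{main}]
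List the nodes with positive exponent as $H_1,\dots,H_p$, parents before children. Let $\A_0:=\{F_N\}$, and obtain $\A_j$ from $\A_{j-1}$ by replacing the conjugates of $H_j$ with the conjugates of its children. Each $\A_j$ is a malnormal family of periodic subgroups. The number
$$c(\A):=2\sum_{[A]\subseteq\A}(\rk A-1)+\rk\Lambda(\A)$$
is nonnegative, and $c(\A_0)=3N-2$. Writing $\delta_j:=\delta(H_j,T_{H_j})\ge1$, we have
$$c(\A_{j-1})-c(\A_j)=2\delta_j+\rk\big(\Lambda(\A_{j-1})/\Lambda(\A_j)\big).$$
If $\delta_j\ge2$, this is at least $4$. If $\delta_j=1$, the two propositions give a homomorphism $\Lambda(\A_{j-1})\to\R$ with dense image. It vanishes on $\Lambda(\A_j)$, because the children of $H_j$ are elliptic. A dense subgroup of $\R$ that is finitely generated has rank at least $2$, so the difference is again at least $4$. Hence $4p\le3N-2$.
\end{proof}

\subsection{Extending small homomorphisms}

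The \emph{defect} of a map $q:F_N\to\R$ is $\sup_{g,h}|q(gh)-q(g)-q(h)|$. We say that $q$ is \emph{homogeneous} if $q(g^k)=kq(g)$ for all $g\in F_N$ and $k\in\Z$.

\begin{lemma}\label{brooks}
Let $\A$ be a malnormal family in $F_N$. Let $\beta$ be a conjugation-invariant function on the union of its members, which is a homomorphism on each member and satisfies $|\beta(g)|\le\epsilon\|g\|$. Then $\beta$ extends to a homogeneous map $F_N\to\R$ of defect at most $C\epsilon$, where $C$ depends only on $\A$.
\end{lemma}

\begin{proof}
For $A\in\A$, let $Y_A$ be the minimal $A$-invariant subtree of the Cayley tree of $F_N$. Let $M$ bound the number of vertices of the graphs $Y_A/A$. A segment of length $D:=M^2$ in $Y_A\cap Y_B$ has two vertices that lie both in the same $A$-orbit and in the same $B$-orbit. This yields a nontrivial element of $A\cap B$. So a segment of length $D$ lies in $Y_A$ for at most one $A\in\A$.

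Represent $\beta|_A$ by a $1$-cochain on $Y_A/A$ vanishing on a maximal subtree, making one choice per conjugacy class. Its values are bounded by $M\epsilon$. For an oriented segment $w$ of length $D$, let $u(w)$ be the average of this cochain along $w$ if $w\subseteq Y_A$, and let $u(w):=0$ if $w$ lies in no $Y_A$. The function $u$ is $F_N$-invariant and changes sign with the orientation.

Let $q_0(g)$ be the sum of $u(w)$ over the subsegments $w$ of $[1,g]$ of length $D$. In $q_0(gh)-q_0(g)-q_0(h)$, all terms cancel except for at most $3D$ segments, which cross the centre of the tripod spanned by $1,g,gh$. So $q_0$ has defect at most $3DM\epsilon$, and its homogenization $q(g):=\lim q_0(g^k)/k$ has defect at most $12DM\epsilon$. The axis of a nontrivial $a\in A$ lies in $Y_A$, so $q_0(a^k)=k\beta(a)+O(1)$ and $q(a)=\beta(a)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{descend}]
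Extend $\alpha$ to the conjugates of $H$ by conjugation invariance, and to the other members of $\A$ by $0$. Let $a_1,\dots,a_k$ be elements of members of $\A$ such that $a_1\cdots a_k$ is a product of commutators, say $l$ of them. We must show that $\sum\alpha(a_i)=0$.

Let $\psi_n$ and $\epsilon_n$ witness that $T$ is contracted. As $\A$ has finite orbit, we may assume that the family $\psi_n(\A)$ does not depend on $n$. On this family, $|\alpha\circ\psi_n^{-1}|\le\epsilon_n\|\cdot\|$. Apply Lemma \ref{brooks}, and precompose with a representative of $\psi_n$. We get a homogeneous extension of $\alpha$ to $F_N$ of defect at most $C\epsilon_n$. A homogeneous map of finite defect is conjugation invariant, so on commutators it is bounded by its defect. Hence $|\sum\alpha(a_i)|\le(k+2l)C\epsilon_n$, which tends to $0$.
\end{proof}

\subsection{Lines over a generic point}

Let $T$ be a minimal $H$-tree with trivial arc stabilizers, and let $X$ be the Cayley tree of a basis $S$ of $H$. A \emph{finite subtree} of $T$ is the convex hull of a finite set. A bi-infinite line $\ell\subseteq X$ is \emph{$t$-bounded}, for $t\in T$, if the points $h^{-1}t$ stay in a finite subtree as $h$ runs over the vertices of $\ell$. ``Almost every $t$'' means outside a set that has length zero in every arc.

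\begin{lemma}\label{lines}
For almost every $t\in T$, there is at most one $t$-bounded line.
\end{lemma}

\begin{proof}
Given a finite subtree $K$, let $X_t$ be the union of the lines of $X$ all of whose vertices $h$ satisfy $h^{-1}t\in K$. Note that $X_{ht}=hX_t$. By minimality, $T$ is an increasing union of a sequence of finite subtrees. If there are two $t$-bounded lines, then $X_t$ has a branch point once $K$ is large enough. It therefore suffices to fix $K$ and to show that, for almost every $t$ with $1\in X_t$, the valence $D(t)\ge2$ of the vertex $1$ in $X_t$ equals $2$.

Let $\Omega$ be the set of pairs $(t,s)\in K\times S^{\pm1}$ such that the edge $[1,s]$ lies in $X_t$. Equip it with the product of length and counting measure. We may assume that the total mass is positive, and normalize it to $1$. Consider the Markov chain that moves from $(t,s)$ to $(s^{-1}t,s')\in\Omega$, where $s'\ne s^{-1}$ is uniform among the $D(s^{-1}t)-1$ possibilities. It preserves the measure, since $s^{-1}$ preserves length and each state $(t',s')$ has $D(t')-1$ predecessors.

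Starting from $(t,s)$, the first $k$ steps trace a reduced path in $X_t$ from $1$ to a random vertex $h$, and $h$ determines the path. So the entropy of $h$, conditional on the initial state, is
$$k\int_\Omega\log\big(D(t)-1\big).$$
On the other hand, only countably many $t$ have nontrivial stabilizer, so $h$ is almost surely determined by $t$ and $h^{-1}t$. The latter point is obtained from $t$ by $k+1$ moves $y\mapsto s^{-1}y$ inside $K$. Cut $K$ into finitely many arcs, and place them in $\R$ as disjoint intervals. The moves are then given by finitely many formulas $y\mapsto\pm y+c_i$. So $h^{-1}t=\pm t+\sum n_ic_i$ for integers $|n_i|\le k+1$, which leaves polynomially many possibilities. The entropy is thus $O(\log k)$, and the integral vanishes.
\end{proof}

\subsection{Orienting the trees with $\delta=1$}\label{sec-one}

\begin{proof}[Proof of Proposition \ref{orient}]
Call a point of $T$ \emph{special} if its stabilizer is nontrivial. Let $A_1,\dots,A_m$ represent the conjugacy classes of stabilizers of special points.

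\medskip\noindent\emph{Step 1: there is no decomposition $H=B_1*B_2$, with both factors nontrivial, in which every $A_i$ is conjugate into a factor.}

Otherwise $\delta(H,T)=1+\delta(B_1,T)+\delta(B_2,T)$. By Theorem \ref{GL}, each $B_j$ is then cyclic or fixes a point. If neither fixed a point, $H$ would have rank $2$ and act freely, contrary to Lemma \ref{dense}. So we may assume that $B_1$ fixes a point $x$.

Suppose that $B_2=\langle b\rangle$, that $x$ is on the axis of $b$, and that some $a\in B_1$ sends the direction at $x$ containing $b^{-1}x$ to the one containing $bx$. We then replace $b$ by $b':=ba^{-1}$. The points $b'x$ and $b'^{-1}x$ are in the same direction at $x$, so $x$ is not on the axis or fixed set of $b'$. After this change, either $x$ is not on the axis or fixed set of $B_2$, or the two directions of this axis at $x$ are in distinct $B_1$-orbits.

Let $y$ be the projection of $x$ to the axis or fixed set of $B_2$. Form a graph of groups from the segment $[x,y]$, which may be degenerate. Put $B_1$ at $x$. At $y$, put $B_2$ if it is elliptic, and a loop $[y,by]$ otherwise. Its Bass--Serre tree maps equivariantly to $T$, isometrically on edges. This map is locally injective, by the previous paragraph and because point stabilizers act freely on directions. So it is an isometry onto $T$, which contradicts the density of orbits.

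\medskip\noindent\emph{Step 2: a band complex whose generic fibres are lines.}

Let $W$ consist of a basis of each $A_i$, together with the products of two elements from the same basis. By Step 1 and Lemma \ref{helly} (applied to a Bass--Serre tree), $W$ is not separable. Let $X$ be the Cayley tree of a basis given by Theorem \ref{whitehead}.

For a special point $x$, let $Y_x\subseteq X$ be the minimal $H_x$-invariant subtree. For a vertex or closed edge $c$ of $X$, let $P_c$ be the set of special points $x$ with $c\subseteq Y_x$, and let $K_c\subseteq T$ be its convex hull. The set $P_c$ is finite, because there are finitely many orbits of pairs $(x,c)$ with $c\subseteq Y_x$, and $H$ acts freely on $X$. It is nonempty, because the Whitehead graph has no isolated vertex. We have $K_e\subseteq K_v$ whenever $v$ is an endpoint of $e$. So the union of the $K_v$ is an invariant subtree, hence equals $T$, and every arc is covered by finitely many of them. Let
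$$\widetilde Z:=\bigcup_c\,c\times K_c\subseteq X\times T,\qquad Z:=\widetilde Z/H.$$
The complex $Z$ consists of one finite tree and $\rk H$ bands $e\times K_e$, and it is homotopy equivalent to the rose $X/H$. The \emph{fibre} over $t\in T$ is the subgraph $Z_t:=\{p\in X\mid(p,t)\in\widetilde Z\}$. It is nonempty.

We claim that if $t$ is not special, then every vertex $v$ of $Z_t$ has valence at least $2$. If not, there is an edge $e_0$ at $v$ such that $t\notin K_e$ for all other edges $e$ at $v$. For each of these, $P_e$ lies in a single direction at $t$. If $e$ and $e'$ are joined in the Whitehead graph, then $P_e\cap P_{e'}\ne\emptyset$. As $e_0$ is not a cut vertex, all the sets $P_e$ with $e\neq e_0$ lie in the same direction. But they cover $P_v$, because the trees $Y_x$ have no vertex of valence $1$. This contradicts $t\in K_v$.

So $Z_t$ is a union of lines. They are $t$-bounded, since $h\in Z_t$ means $h^{-1}t\in K_1$. By Lemma \ref{lines}, \emph{the fibre $Z_t$ is a single line for almost every $t$.}

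\medskip\noindent\emph{Step 3: a surface of Euler characteristic $-1$.}

Let $G\subseteq Z$ be the finite graph which is the image of the sets $Y_x\times\{x\}$, and of the sets $c\times\{t\}$ where $t$ has valence different from $2$ in $K_c$. Near a point $(v,t)$ that does not lie over $G$, the tree $K_v$ is an arc, and each adjacent $K_e$ either contains this arc or misses it. By Step 2, exactly two contain it. So $Z\smallsetminus G$ is a surface. The fibres foliate it, and length in $T$ gives a transverse measure. There is no closed leaf: it would lift to the axis of an element of some $H_t$, and this axis lies in $Y_t$.

Each component of $G$ lifts to a subtree of a fibre $Z_t$. If this subtree has nontrivial stabilizer, it meets $Y_t$, hence contains $Y_t$, and its stabilizer is $H_t$. So $G$ has $m$ components with fundamental groups $A_1,\dots,A_m$, and its other components are trees. Let $G_0$ be the union of these trees, and let $r$ be their number. Then
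$$\chi(Z\smallsetminus G)=\chi(Z)-\chi(G)=-\delta(H,T)-r=-1-r.$$

The surface $Z\smallsetminus G$ is assembled from finitely many foliated rectangles. So it is a closed surface, possibly disconnected, minus finitely many punctures. Each puncture abuts on one component of $G$, and each component of $G$ has at least one such puncture. At a puncture the foliation has a singularity with $k$ prongs, and $k\ge1$ because there is no closed leaf. If the puncture abuts on $G_0$, then $k\ge2$. Indeed, a neighbourhood of the tree lifts to $\widetilde Z$. If $k=1$, a leaf of $\widetilde Z$ would therefore run along both sides of the same prong. This is impossible, since the two sides project to different points of $T$.

Fill in one puncture for each component of $G_0$. We get a surface $\Sigma$ with $\chi(\Sigma)=-1$. It carries a measured foliation with no closed regular leaf, whose one-pronged singularities are all at punctures. Every component of $\Sigma$ still has a puncture. Otherwise its $2$-cells would give a nonzero class in $H_2(Z,G_0;\Z/2)$, which equals $H_2(Z;\Z/2)=0$. By the Euler--Poincar\'e formula, every component then has negative Euler characteristic. So $\Sigma$ is connected.

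\medskip\noindent\emph{Step 4: signed length.}

By Theorem \ref{small}, the foliation is transversely orientable outside finitely many compact leaf segments. Lift such an orientation to $\widetilde Z$. For almost every $t$, the fibre over $t$ is a single regular leaf, so its transverse orientation selects a direction at $t$. This orients $T$ almost everywhere, in an $H$-invariant way. The orientation is measurable, being piecewise constant on each $K_v$ up to a null set.

Fix $t_0\in T$, and let $f(t)$ be the signed length of $[t_0,t]$. The map $f:T\to\R$ is $1$-Lipschitz, and has slope $\pm1$ almost everywhere along every arc. By invariance, $f(gt)=f(t)+\alpha(g)$ for a homomorphism $\alpha:H\to\R$. Hence $|\alpha(g)|\le\|g\|_T$. If $\alpha(H)$ were discrete, $f$ would induce a continuous $H$-invariant map $T\to\R/\alpha(H)$. This map would be constant because orbits are dense, and so would $f$, which is absurd. So $\alpha(H)$ is dense in $\R$.
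\end{proof}

\end{document}
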